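# Default Priors With Guaranteed Coverage Under Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study default priors for a Gaussian model when only a differentially private sample mean and variance are available. Kazan and Reiter showed that the independence Jeffreys prior gives an improper posterior in this setting, and that the flat prior gives a proper one. We determine all priors that give a proper posterior, in every dimension. We then show that propriety is not enough, since the flat prior's credible intervals for the mean can undercover. Our main result is that the prior $(\sigma^2)^r$ with $\sqrt{2(n-1)}\le r<(n-3)/2$ gives at least nominal coverage at every level, privacy budget and parameter value. This holds for any mechanism applied to the sample variance, provided the posterior is proper. In that generality, the lower limit on $r$ is optimal within a factor of four for large $n$. For the Laplace mechanism and 95% intervals, $r=5$ suffices.

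## 1 INTRODUCTION

A curator who must satisfy differential privacy (DP) (Dwork et al., 2006) often publishes sufficient statistics with added noise. An analyst can account for the noise by treating the exact statistics as missing data in a Bayesian model (Bernstein and Sheldon, 2018; Ju et al., 2022). Because the noise weakens the likelihood, the choice of prior matters more than it does with public data.

Kazan and Reiter (2024) examined this choice for a Gaussian sample whose mean and variance are released with Laplace noise. Their Theorems 4 and 5 state that the prior $1/\sigma^2$ gives an improper posterior, and that the flat prior gives a proper one when $n>3$. They assessed coverage by simulation and called for default priors with good frequentist properties; see also Kazan and Reiter (2026).

Finite-sample confidence intervals under DP have been obtained by other means. Karwa and Vadhan (2017) design a mechanism for the purpose, and Awan and Wang (2025) invert simulation-based tests. Awan et al. (2026) justify an approximate posterior asymptotically and find it conservative in simulations. Outside DP, the closest result is the proof by Taraldsen (2026) that the Behrens–Fisher interval is conservative, as Robinson (1976) had found numerically. That proof uses exact scale pivots, which are lost when noise is added to the sample variance. We know of no finite-sample coverage guarantee for a default prior in the present setting.

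Our contributions are as follows.

1. We give a necessary and sufficient condition for posterior propriety, for any prior, sample size and dimension. We also settle propriety when the bounds on the data are enforced.
2. We prove that the flat prior fails to guarantee coverage, whatever the level and privacy budget.
3. We give priors whose credible intervals for the mean are confidence intervals at all levels. The guarantee holds for any mechanism applied to the sample variance, and the exponent it requires has the optimal order. Under the Laplace mechanism, the intervals are asymptotically as short as the nonprivate ones.

## 2 BACKGROUND AND SETTING

We first describe the releases and then the posterior distributions that they produce.

### 2.1 Private Releases

A mechanism is $\varepsilon$-DP if changing one record changes the probability of any set of outputs by a factor of at most $e^\varepsilon$. Let $\bar Y$ and $S^2$ be the sample mean and variance of $n\ge2$ records, and put $\lambda_j=n\varepsilon_j$. The *Laplace release* consists of the independent draws
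$$\bar Y^*\sim\mathsf{Lap}(\bar Y,1/\lambda_1),\qquad S^{2*}\sim\mathsf{Lap}(S^2,1/\lambda_2).$$
For records in $[0,1]$ it is $(\varepsilon_1+\varepsilon_2)$-DP (Du et al., 2020), as is any function of it. As in the theorems of Kazan and Reiter, all probabilities are computed under the model $Y_i\overset{iid}{\sim}\mathcal N(\mu,\sigma^2)$.

Our main theorem covers a much larger class of releases.

**Definition 1.** A release $(\bar Y^*,R)$ is *regular* if both of the following hold.

- $R$ is drawn from an arbitrary known density $f(s\mid S^2)$ with respect to some $\sigma$-finite measure.
- $\bar Y^*=\bar Y+N$, where $N$ is independent of the data and of $R$, and has a known positive, even, log-concave density.

The noise on the mean can thus be Laplace or Gaussian. The variance can be perturbed, rounded or censored in any way.

### 2.2 Power Priors

Let $\pi_r(\mu,\sigma^2)=(\sigma^2)^r$. Then $\pi_{-1}$ is the independence Jeffreys prior and $\pi_0$ is the flat prior. Throughout,
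$$k=(n-1)/2,\qquad d=k-r-1.$$
We write $\Gamma_d$ for a gamma variable with shape $d$ and rate 1, and $Z$ for a standard normal variable. We write $V$ for a posterior draw of $\sigma^2$. The following lemma is proved in Appendix A.

**Lemma 1.** *For a regular release with $R=s$, the posterior under $\pi_r$ is proper if and only if $d>0$ and $0<\int_0^\infty t^rf(s\mid t)\,dt<\infty$. In that case it is the law of*
$$V=kS^2/\Gamma_d,\qquad \mu=\bar Y^*-\sqrt{V/n}\,Z-N,$$
*where $S^2,\Gamma_d,Z,N$ are independent and $S^2$ has density proportional to $t^rf(s\mid t)$.*

The lemma gives independent posterior draws without a Markov chain. It also shows that the posterior of $\mu$ is symmetric and unimodal about $\bar Y^*$. The equal-tailed and highest density intervals of level $1-\alpha$ therefore coincide.

Let $\mathrm{err}(\sigma^2)$ be the sampling probability that this interval misses $\mu$. It does not depend on $\mu$. We call the prior *valid at level $1-\alpha$* if $\mathrm{err}(\sigma^2)\le\alpha$ for all $\sigma^2>0$. We write $z$ for the upper $\alpha/2$ quantile of $Z$.

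## 3 POSTERIOR PROPRIETY

The results of this section are proved in Appendix A.

### 3.1 The Unconstrained Analysis

Here we allow $Y_i\sim\mathcal N_p(\mu,\Sigma)$. Independent Laplace noise is added to each coordinate of $\bar Y$ with scale $1/\lambda_1$, and to each upper-triangular entry of the sample covariance matrix with scale $1/\lambda_2$. The two scales may be arbitrary.

**Theorem 1.** *For any $n\ge2$, any nonzero prior measure $\Pi$ and any released values, the posterior is proper if and only if*
$$\int \det(I+\Sigma)^{-k}\,E_{\mu,\Sigma}\big[e^{-\lambda_1\|\bar Y\|_1}\big]\,\Pi(d\mu,d\Sigma)<\infty .$$
*If $\Pi=d\mu\,\pi(d\Sigma)$, the condition is $\int\det(I+\Sigma)^{-k}\,\pi(d\Sigma)<\infty$.*

**Corollary 1.** *The prior $(\det\Sigma)^r$ gives a proper posterior if and only if $-1<r<k-p$. For $p=1$, the range is $-1<r<(n-3)/2$.*

Theorems 4 and 5 of Kazan and Reiter (2024) are the cases $r=-1$ and $r=0$ with $p=1$.

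### 3.2 The Constrained Analysis

Return to $p=1$. Kazan and Reiter enforce the bounds on the data by restricting the joint posterior of the parameters and statistics to $\Theta\times\mathcal K$, where
$$\Theta=\{0<\sigma^2\le\mu(1-\mu)\},\qquad \mathcal K=\{0\le S^2\le \tfrac n{n-1}\bar Y(1-\bar Y)\}.$$

**Theorem 2.** *For the Laplace release, the constrained posterior is proper if and only if $0<\Pi(\Theta)<\infty$. In that case, for every $\alpha\in(0,1)$ there is a $\delta>0$ such that the equal-tailed interval has coverage zero whenever $\mu<\delta$.*

The first statement proves that $1/\sigma^2$ also fails under the constraints, which Kazan and Reiter (2024) checked empirically. The proof bounds likelihood ratios, in the spirit of Bailie and Gong (2023).

Because of the second statement, we seek coverage guarantees in the unconstrained analysis. The analyst can afterwards intersect the interval with $[0,1]$, which loses no coverage for $\mu\in[0,1]$.

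## 4 COVERAGE OF DEFAULT PRIORS

Corollary 1 leaves a wide range of exponents. We now ask which of them are valid.

### 4.1 The Flat Prior

The flat prior had approximately nominal or higher coverage in the unconstrained simulations of Kazan and Reiter (2024). The next result, proved in Appendix E, shows that it nevertheless carries no guarantee.

**Theorem 3.** *Consider the Laplace release with $\varepsilon_1,\varepsilon_2$ and $r>-1$ fixed.*

*(a) If $r<1$, then for every $\alpha\in(0,1)$ there is a $v>0$ with $\lim_{n\to\infty}\mathrm{err}(v/(n\varepsilon_2))>\alpha$.*

*(b) Let $\varepsilon_1^2>2\varepsilon_2$ and $\eta>0$. For every sufficiently small $\alpha$ there is a $v>0$ with $\lim_{n\to\infty}\mathrm{err}(v/(n\varepsilon_2))>(2-\eta)\alpha$.*

These failures occur at small variances, which are compatible with data in $[0,1]$. By part (b), no single exponent is valid for all levels, budgets and sample sizes.

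### 4.2 Priors That Are Valid at Every Level

Letting the exponent grow with $n$ removes the problem. The following is our main result, proved in Appendix C.

**Theorem 4.** *Suppose that*
$$\sqrt{2(n-1)}\le r<(n-3)/2 .$$
*Then, for every regular release whose posterior under $\pi_r$ is proper,*
$$\mathrm{err}(\sigma^2)\le\alpha\qquad\text{for all }\alpha\in(0,1)\text{ and all }\sigma^2>0 .$$
*Moreover, for every $n\ge3$ there is an $r_n<(n-3)/2$ such that the same conclusion holds whenever $r_n\le r<(n-3)/2$.*

The explicit range is nonempty for $n\ge13$. For the Laplace release, the posterior is proper throughout that range by Corollary 1. By symmetry, one-sided credible bounds at levels above one half are also valid.

The next two results, proved in Appendices B and E, show that the guarantee costs nothing asymptotically and that the exponent cannot be reduced much.

**Proposition 1.** *For the Laplace release with $\varepsilon_1,\varepsilon_2,\alpha,\sigma^2$ fixed and $0\le r=o(n)$, the length of the credible interval divided by $2z\sigma/\sqrt n$ tends to 1 in probability.*

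**Theorem 5.** *Fix $\varepsilon_1,\varepsilon_2,v>0$ and $\alpha\in(0,1)$. Consider the DP release $(\bar Y^*,\max\{S^{2*},v\})$ obtained by censoring the Laplace release. For all large $n$, we have $\mathrm{err}(v)>\alpha$ whenever $-1<r\le\frac14\sqrt{2(n-1)}$.*

### 4.3 A Fixed Exponent for a Fixed Level

Theorem 4 protects against every mechanism and level at once, so its intervals can be wide when $n$ or $\varepsilon_2$ is small. An analyst with a Laplace release and a chosen level can use an exponent that does not grow with $n$. The proof is in Appendix D.

**Theorem 6.** *For the Laplace release with any $\varepsilon_1,\varepsilon_2$, the prior $\pi_r$ is valid at level $1-\alpha$ whenever*
$$\max\{4,\,z^2+1\}\le r<(n-3)/2 .$$

For example, $\pi_5$ is valid at all levels up to 95% when $n\ge14$, and $\pi_8$ is valid at all levels up to 99% when $n\ge20$.

## 5 DISCUSSION

Without privacy noise, $r=-1$ gives exact coverage. With Laplace noise, propriety requires $r>-1$, and validity for all large $n$ requires $r\ge1$. For validity under every regular release, the least exponent has order $\sqrt n$.

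We have not found the least valid exponent for the Laplace release alone. At the 95% level, Theorems 3 and 6 place it between 1 and 5. Our guarantees concern $\mu$ under the Gaussian model. They do not cover intervals for $\sigma^2$, or the bias that arises when records are clamped. Extending them to regression with a private design matrix is a natural next step.

## APPENDIX A: PROOFS ON PROPRIETY

**Proof of Lemma 1.** The prior is flat in the location parameter $\mu$. This gives the stated conditional law of $\mu$, and integrating out $\mu$ removes $\bar Y^*$. The remaining density of $(\sigma^2,S^2)=(v,t)$ is proportional to $v^{r-k}t^{k-1}e^{-kt/v}f(s\mid t)$. In the variables $y=kt/v$ and $t$, it is proportional to $y^{d-1}e^{-y}\cdot t^rf(s\mid t)$. ∎

**Proof of Theorem 1.** Let $S$ be the sample covariance matrix and $\|S\|_1=\sum_{i\le j}|S_{ij}|$. Since $\bar Y$ and $S$ are independent, the likelihood at the release $(y^*,s^*)$ is proportional to
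$$E\,e^{-\lambda_1\|y^*-\bar Y\|_1}\cdot E\,e^{-\lambda_2\|s^*-S\|_1}.$$
By the triangle inequality, replacing $(y^*,s^*)$ by $(0,0)$ changes the logarithm of this product by at most $\lambda_1\|y^*\|_1+\lambda_2\|s^*\|_1$.

Since $S$ is positive semidefinite, $\operatorname{tr}S\le\|S\|_1\le p\operatorname{tr}S$. For $c>0$, the Wishart Laplace transform is $Ee^{-c\operatorname{tr}S}=\det(I+c\Sigma/k)^{-k}$. Comparing eigenvalues, this lies within constant factors of $\det(I+\Sigma)^{-k}$. The first claim follows. The second follows from $\int Ee^{-\lambda_1\|\bar Y\|_1}d\mu=(2/\lambda_1)^p$. ∎

**Proof of Corollary 1.** In terms of the eigenvalues $l_i$ of $\Sigma$, the integral is a constant multiple of
$$\int\prod_i l_i^r(1+l_i)^{-k}\prod_{i<j}|l_i-l_j|\,dl .$$
The last product is at most $\prod_i(1+l_i)^{p-1}$, which gives sufficiency. For necessity, confine $l_2,\dots,l_p$ to disjoint compact intervals in $(0,\infty)$. The integrand then has order $l_1^r$ near zero and $l_1^{r-k+p-1}$ near infinity. ∎

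**Proof of Theorem 2.** We first bound $P_{\mu,\sigma^2}(\mathcal K)$ from below on $\Theta$. By symmetry, assume $\mu\le1/2$. Consider the event that $0\le\bar Y-\mu\le\sigma/2$ and $S^2\le\sigma^2/4$. Its probability $c_n>0$ depends only on $n$. On this event $\mu\le\bar Y\le3/4$, so $\bar Y(1-\bar Y)\ge\mu/4\ge\sigma^2/4\ge S^2$. Hence $P_{\mu,\sigma^2}(\mathcal K)\ge c_n$.

For any release, the product of the two Laplace densities varies over $\mathcal K$ by a factor of at most $e^{\lambda_1+\lambda_2}$. The constrained likelihood therefore varies over $\Theta$ by a factor of at most $M=e^{\lambda_1+\lambda_2}/c_n$. This proves the first claim.

It also bounds the posterior probability of $\{\mu\le\delta\}$ by $M\,\Pi(\Theta\cap\{\mu\le\delta\})/\Pi(\Theta)$. For small $\delta$ this is below $\alpha/2$, whatever the release. ∎

## APPENDIX B: BOUNDS ON THE CONDITIONAL ERROR

Let $X_v=\sqrt v\,Z+\sqrt n\,N$. Define
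$$G(x,v)=P(|X_v|>x),\qquad \dot G=v\,\partial_vG,$$
and define $Q(v)$ by $G(Q(v),v)=\alpha$. By Lemma 1, the credible interval is $\bar Y^*\pm q(R)/\sqrt n$, where
$$E[G(q(s),V)\mid s]=\alpha. \tag{1}$$
Here $E[\,\cdot\mid s]$ denotes posterior expectation, and $E_v$ will denote sampling expectation when $\sigma^2=v$. Since $\bar Y^*$ and $R$ are independent,
$$\mathrm{err}(v)=E_v\,G(q(R),v). \tag{2}$$
We use two standard facts: log-concave densities are closed under convolution, and they have nondecreasing hazard rates.

**Lemma 2.**

*(i) For $x>0$, we have $\dot G(x,v)>0$, and $G(x,v)$ is convex as a function of $v^{-1/2}$.*

*(ii) $\dot G(x,v)=\frac12E[(Z^2-1)\mathbf 1\{|X_v|>x\}]$. The first two derivatives of $G$ in $\log v$ are bounded by absolute constants.*

*(iii) For each $v$ there is a $\kappa\in(0,(z^2+1)/2]$ such that $G(Q(h),v)\le\alpha(v/h)^\kappa$ for all $h>0$.*

*Proof.* (i) The function $y\mapsto P(|y+\sqrt nN|\le x)$ is even and continuous, and decreases to zero in $|y|$. It therefore equals $\nu([|y|,\infty))$ for a finite nonzero measure $\nu$ on $(0,\infty)$. Hence
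$$1-G(x,v)=\int\{2\Phi(cv^{-1/2})-1\}\,\nu(dc).$$
The claims follow because $\Phi$ is concave on $[0,\infty)$ and has a positive derivative.

(ii) Differentiate the $\mathcal N(0,v)$ density in $\log v$. Each derivative equals the density times a fixed polynomial in the standardized variable. The first polynomial is $(Z^2-1)/2$.

(iii) Let $p_v$ be the density of $X_v$, which is smooth, positive, even and log-concave. Put
$$u(x,v)=-v\,p_v'(x)/p_v(x)=E[\sqrt v\,Z\mid X_v=x].$$
For $x\ge0$, this is nonnegative and nondecreasing in $x$.

It is also nondecreasing in $v$. To see this, let $g$ be the density of $\sqrt nN$ and let $\tau(y)=g(y+x)/g(y-x)$. Then
$$u(x,v)=\int_0^\infty y\,\frac{1-\tau(y)}{1+\tau(y)}\,\omega_v(dy),$$
where $\omega_v$ is the probability measure proportional to $e^{-y^2/2v}\{g(y-x)+g(y+x)\}\,dy$. By log-concavity, $\tau$ is nonincreasing, and $\tau(0)=1$. The integrand is thus nondecreasing in $y$. The measures $\omega_v$ increase with $v$ in likelihood ratio order, so $u$ is nondecreasing in $v$.

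The heat equation $\partial_vp_v=p_v''/2$ gives $\partial_vG=-p_v'(x)$. Also $\partial_xG=-2p_v(x)$. Hence $hQ'(h)=u(Q(h),h)/2$, and
$$-\frac{d}{d\log h}\log G(Q(h),v)=\frac{p_v(Q(h))}{G(Q(h),v)}\;u(Q(h),h).$$
Both factors on the right are nonnegative and nondecreasing in $h$. So $\log G(Q(h),v)$ is concave in $\log h$, and it lies below its tangent at $h=v$. This is the stated inequality, with $\kappa=\dot G(Q(v),v)/\alpha>0$.

Among events of probability $\alpha$, the event $\{|Z|>z\}$ maximizes the conditional mean of $Z^2$. By (ii) and the Mills ratio bound,
$$2\kappa\le E[Z^2-1\mid |Z|>z]=\frac{z\varphi(z)}{1-\Phi(z)}\le z^2+1.\qquad∎$$

Fix the true variance $v$, let $\kappa$ be as in Lemma 2, and define
$$W(s)=\big(E[(v/V)^{1/2}\mid s]\big)^2,\qquad U(s)=P(V\ge v\mid s)>0.$$

**Lemma 3.** *For every $s$, $G(q(s),v)\le\alpha\min\{W(s)^\kappa,\,1/U(s)\}$.*

*Proof.* Suppose $W<\infty$, since otherwise the first bound is trivial. By (1), Lemma 2(i) and Jensen's inequality, $\alpha\ge G(q(s),v/W)$. Thus $q(s)\ge Q(v/W)$, and Lemma 2(iii) gives the first bound. For the second, (1) and monotonicity in the variance give $\alpha\ge G(q(s),v)\,U(s)$. ∎

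**Lemma 4.** *Let $t>0$ have density proportional to $t^je^{-\lambda|t-s|}$, where $\lambda s\ge1$ and $0\le j\le\lambda s/2$. Then $E\log^2(t/s)=O((\lambda s)^{-2})$, with an absolute constant.*

*Proof.* Put $a=\lambda s$ and $y=t/s-1$. The unnormalized density $(1+y)^je^{-a|y|}$ is at most $e^{-a|y|/2}$, and its integral is at least $1/a$. So the expectation is at most $a\int_{-1}^\infty\log^2(1+y)\,e^{-a|y|/2}dy$. On $y\ge-1/2$, use $\log^2(1+y)\le4y^2$. The rest is $O(ae^{-a/4})$. ∎

**Proof of Proposition 1.** We have $S^{2*}\to\sigma^2$ and $k/\Gamma_d\to1$ in probability. By Lemmas 1 and 4, the posterior of $V$ concentrates at $\sigma^2$. Since $\sqrt nN\to0$, equation (1) gives $q(S^{2*})\to z\sigma$ in probability. ∎

## APPENDIX C: PROOF OF THEOREM 4

**Step 1: a condition that does not involve the level.** It suffices to find $c\ge1/2$ such that
$$E_v\big[W(R)^c/U(R)\big]\le1. \tag{3}$$
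If $\kappa\le c$, then (3) and $U\le1$ give $E_vW^\kappa\le(E_vW^c)^{\kappa/c}\le1$. If $\kappa>c$, then $\min\{W^\kappa,1/U\}\le W^c/U$, as one sees by treating $W\le1$ and $W>1$ separately. In both cases, (2) and Lemma 3 give $\mathrm{err}(v)\le\alpha$.

**Step 2: removing the mechanism.** Put $T=kS^2/v$, whose sampling law is that of $\Gamma_k$. Write the density of $R$ as $\tilde f(s\mid T)$, and let $m(s)=\int_0^\infty T^r\tilde f(s\mid T)\,dT$. By Lemma 1, the posterior density of $T$ is $T^r\tilde f(s\mid T)/m(s)$, and $v/V=\Gamma_d/T$. The sampling density of $R$ is therefore
$$m(s)\,E[A(T)\mid s],\qquad A(T)=T^de^{-T}/\Gamma(k).$$

Let $F$ be the distribution function of $\Gamma_d$. Since $E\,\Gamma_d^{1/2}\le d^{1/2}$ and $2c\ge1$, we have
$$U(s)=E[F(T)\mid s],\qquad W(s)^c\le E[(d/T)^c\mid s].$$
Let $\rho(T)=TF'(T)/F(T)$. This function is decreasing, because $1/\rho(T)=\int_0^1y^{d-1}e^{T(1-y)}dy$. So $B=A/F=\rho\,\Gamma(d)/\Gamma(k)$ is also decreasing.

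We apply Chebyshev's association inequality twice. Since $B$ decreases and $F$ increases,
$$E[A\mid s]=E[BF\mid s]\le E[B\mid s]\,U(s).$$
Since $B$ and $(d/T)^c$ both decrease,
$$E[B\mid s]\,E[(d/T)^c\mid s]\le E[B\,(d/T)^c\mid s].$$
Combining these and integrating over $s$ gives
$$E_v\frac{W^c}{U}\le\int m(s)\,E[B\,(d/T)^c\mid s]\,ds=\int_0^\infty B(T)(d/T)^c\,T^r\,dT=E\,\frac{(d/\Gamma_k)^c}{F(\Gamma_k)}=:J .$$
The number $J$ depends on neither the mechanism nor $v$.

**Step 3: bounding $J$.** Let $b=r+1-c$, assumed positive, and put
$$D(x)=d^{\,r+1-x}\,\Gamma(d+x)/\Gamma(k).$$
Then $E(d/\Gamma_k)^c=D(b)$. The median of a gamma law is below its mean (Chen and Rubin, 1986), so $F(d)\ge1/2$. Thus the range $T\ge d$ contributes at most $2D(b)$ to $J$.

For the range $T<d$, use the identity $\int_0^TyF'(y)\,dy=d\cdot F(T)-TF'(T)$. It gives
$$\rho(T)-(d-T)=E[T-\Gamma_d\mid\Gamma_d\le T]=\int_0^\infty\frac{F(T-y)}{F(T)}\,dy .$$
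The function $F$ is log-concave, since $F'/F=\rho/T$ decreases. The right side is therefore nondecreasing in $T$, and so $\rho(T)\le\rho(d)+d-T$ for $T\le d$. Stirling's lower bound gives $\rho(d)\le2d^de^{-d}/\Gamma(d)\le\sqrt{2d/\pi}$.

This range contributes $d^c\,\Gamma(d)\Gamma(k)^{-1}\int_0^d\rho(T)T^{b-1}dT$. Integrating the bound on $\rho$ yields
$$J\le D(1)\left\{\frac{\sqrt{2d/\pi}}{b}+\frac{d}{b(b+1)}\right\}+2D(b). \tag{4}$$

The digamma function satisfies $\psi(y)\ge\log y-1/y$. For $1\le y\le r+1$, it follows that
$$\psi(d+y)-\log d\ge\frac{y-1}{d+y}\ge\frac{y-1}{k}.$$
Integrating from $x$ to $r+1$ gives
$$D(x)\le\exp\left\{-\frac{r^2-(x-1)^2}{2k}\right\},\qquad 1\le x\le r+1. \tag{5}$$

**Step 4: choosing $c$.** Suppose $r\ge\sqrt{2(n-1)}=2\sqrt k$. Take $b=1+\sqrt k$, so that $c=r-\sqrt k\ge\sqrt k\ge1/2$. Since $d<k$, (4) and (5) give
$$J\le e^{-2}\big(\sqrt{2/\pi}+1\big)+2e^{-3/2}<0.7 .$$
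This proves (3), and with it the first statement.

For the second statement, fix $n\ge3$, take $c=1/2$, and let $r\uparrow k-1$. Then $d\to0$ and $b\to k-1/2>0$. By (4), $J=O(d^{\,b}+d^{1/2})\to0$, so (3) holds for all $r$ close enough to $k-1$. ∎

## APPENDIX D: PROOF OF THEOREM 6

Let $L$ have density $f(x)=e^{-|x|}/2$, so that $f-f''=\delta_0$ in the sense of distributions. Put
$$m_j(s)=E(s+L)_+^j,\qquad h(s)=m_r(s)/m_{r-1}(s),\qquad c=r/2 .$$

**Lemma 5.** *If $r\ge4$, then $E\,h(w+L)^{-c}\le w^{-c}$ for all $w>0$.*

*Proof.* Since $|f'|\le f$, we have $rm_{r-1}=m_r'\le m_r$. Thus $h\ge r$ everywhere.

Now let $s\ge r$. The identity $f-f''=\delta_0$ gives $m_j=s^j+j(j-1)m_{j-2}$ for $j=r$ and $j=r-1$. Also $m_{r-2}-sm_{r-3}=E[L(s+L)_+^{r-3}]\ge0$. Hence
$$m_r-sm_{r-1}=r(r-1)m_{r-2}-(r-1)(r-2)\,s\,m_{r-3}\ge2(r-1)m_{r-2}.$$
By Cauchy–Schwarz, $m_{r-2}/m_{r-1}\ge1/h$. Therefore $h(h-s)\ge2(r-1)$.

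It follows that $h^2-s^2\ge\frac{10}3(r-1)$. Indeed, if $h\le3s/2$, use $h^2-s^2=h(h-s)(1+s/h)$. Otherwise $h^2-s^2\ge5r^2/4$, which is larger still. Bernoulli's inequality, with exponent $r/4\ge1$, now gives
$$(h/s)^c\ge1+\frac{5r(r-1)}{6s^2}.$$
Let $x=c(c+1)/s^2=r(r+2)/(4s^2)$. Then $x\le3/8$, so
$$\frac1{1-x}\le1+\frac85x=1+\frac{2r(r+2)}{5s^2}.$$
For $r\ge4$ we have $\frac56(r-1)\ge\frac25(r+2)$. We conclude that $h^{-c}\le s^{-c}(1-x)$ for $s\ge r$.

Let $\phi(s)=\max\{s,r\}^{-c}$. We have shown that $h^{-c}\le\phi-\phi''$ for $s\ne r$. At $s=r$, the measure $-\phi''$ has a positive atom. Convolving with $f$ therefore gives $E\,h(w+L)^{-c}\le\phi(w)\le w^{-c}$. ∎

To prove the theorem, write $w=\lambda_2S^2$ and $T=kS^2/v$ for the actual sample variance, so that $\lambda_2S^{2*}=w+L$. By Lemma 1,
$$W\le E[v/V\mid S^{2*}]=\frac dk\cdot\frac{\lambda_2v}{h(w+L)}=\frac dT\cdot\frac{w}{h(w+L)} .$$
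Apply Lemma 5 conditionally on $S^2$, and then (5). This gives
$$E_vW^c\le E(d/\Gamma_k)^c=D(r/2+1)\le1.$$
Since $\kappa\le(z^2+1)/2\le c$, we obtain $E_vW^\kappa\le1$. Lemma 3 and (2) finish the proof. ∎

## APPENDIX E: PROOFS OF UNDERCOVERAGE

Increasing $r$ increases the posterior of $V$ in likelihood ratio order. By (1) and (2), it increases $q$ and decreases $\mathrm{err}$. We may therefore assume $r\ge0$ in Theorem 3 and $r=\sqrt k/2$ in Theorem 5.

### E.1 Proof of Theorem 3

Multiply all variances by $\lambda_2$, and multiply $X_v$ by $\sqrt{\lambda_2}$. The noise in $X_v$ becomes Laplace with variance $\theta=2\varepsilon_2/\varepsilon_1^2$, so $G$ no longer depends on $n$. The released variance is $s=v\Gamma_k/k+L$. We use $L$, $f$ and $m_r$ as in Appendix D.

Let $n\to\infty$. The density of $s$ converges pointwise to $f(s-v)$. By Lemma 1, the posterior of $V$ converges weakly to the law with density $t\mapsto t^rf(s-t)/m_r(s)$. For the rest of this proof, $V$ has this limiting law and $q$ is defined from it by (1). The finite-$n$ quantiles converge pointwise to $q$. By Scheffé's lemma and bounded convergence,
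$$\mathrm{err}(v/\lambda_2)\to C(v):=\int G(q(s),v)f(s-v)\,ds .$$

**(a)** Suppose that $C\le\alpha$ everywhere. Since $G$ is strictly increasing in the variance, (1) gives $G(q(s),0)<\alpha$ for all $s$. Hence $C(0+)<\alpha$. The function
$$H(M)=\int_0^M\{\alpha-C(v)\}\,v^r\,dv$$
is therefore positive and nondecreasing. We obtain a contradiction by showing that $H(M)\to0$.

Let $K(s,v)=\{\alpha-G(q(s),v)\}\,v^rf(s-v)$. By (1), $\int_0^\infty K(s,v)\,dv=0$ for each $s$. Integrate this identity over $s<M$, where $K$ is absolutely integrable, and subtract it from $H(M)$. This gives
$$H(M)=\iint_{v<M<s}K-\iint_{s<M<v}K .$$
In both regions, $|s-v|=|s-M|+|v-M|$. The part with $|s-v|>M/2$ thus contributes $O(M^re^{-M/4})$.

On the remaining part, $s,v\in[M/2,3M/2]$. By (1), Lemma 2(ii) and Lemma 4,
$$|\alpha-G(q(s),v)|=O\big(E[\,|\log(V/v)|\mid s]\big)=O\big((1+|s-v|)/M\big).$$
Hence $H(M)=O(M^{r-1})$, which tends to zero because $r<1$.

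**(b)** Put $\ell=\log(1/\alpha)$ and $s=y\ell$, with $0<y<1$ fixed. Laplace noise is a scale mixture of normals, so the posterior law of $X_V$ is that of $X=\sqrt{V+\Omega}\,Z$. Here $\Omega$ is exponential with mean $\theta<1$, and the three variables are independent.

Their explicit densities show that, as $\ell\to\infty$, the triple $(V/\ell,\Omega/\ell,Z^2/2\ell)$ satisfies a large deviation principle on $[0,\infty)^3$. The speed is $\ell$, and the good rate function is
$$I(a,\omega,\zeta)=|a-y|+\omega/\theta+\zeta .$$
In these coordinates, $X^2/(2\ell^2)=(a+\omega)\zeta$.

On $\{I\le1\}$ we have $a+\omega+\zeta\le1+y$, with equality only if $\omega=0$. The product $(a+\omega)\zeta$ therefore has a unique maximizer on this set, namely $\omega=0$ and $a=\zeta=a_*:=(1+y)/2$.

For any $M<a_*^2$, the infimum of $I$ on $\{(a+\omega)\zeta>M\}$ is less than 1. Hence $q(s)^2/(2\ell^2)\ge M$ for large $\ell$. Given $\xi>0$, compactness lets us choose $M<a_*^2$ so that the infimum of $I$ on $\{(a+\omega)\zeta\ge M,\ |a-a_*|\ge\xi\}$ exceeds 1. It follows that, conditionally on $|X|>q(s)$, we have $V/\ell\to(1+y)/2$ in probability.

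Let $0<\delta<1/2$ and $\mathcal I=[(1-\delta)\ell,\ell]$. By Tonelli's theorem,
$$\frac1\alpha\int_{\mathcal I}C(v)v^r\,dv=\int m_r(s)\,P\big(V\in\mathcal I\mid s,\ |X|>q(s)\big)\,ds .$$
For $1-2\delta<y<1$, the conditional probability tends to 1, and $m_r(y\ell)/\ell^r\to y^r$. Fatou's lemma gives
$$\liminf_{\alpha\to0}\ \sup_v\frac{C(v)}\alpha\ \ge\ \frac{\int_{1-2\delta}^1y^r\,dy}{\int_{1-\delta}^1y^r\,dy}.$$
The right side tends to 2 as $\delta\to0$. ∎

### E.2 Proof of Theorem 5

We return to the original scale. Let $r=\sqrt k/2$, $R=\max\{S^{2*},v\}$ and $\Delta=\log(V/v)$.

If $R>v$, the posterior density of $S^2$ is proportional to $t^re^{-\lambda_2|t-R|}$. If $R=v$, it is proportional to $t^r\int_t^\infty e^{-\lambda_2|w-v|}dw$. In the second case, $S^2$ has the law of $w\beta$. Here $w$ has density proportional to $w^{r+1}e^{-\lambda_2|w-v|}$, and $-\log\beta$ is an independent exponential variable with mean $1/(r+1)$.

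The variable $\log(k/\Gamma_d)$ has mean $\log k-\psi(d)=1/(2\sqrt k)+O(1/k)$ and variance $O(1/k)$. Lemmas 1 and 4 therefore give, uniformly in $R$,
$$E[\Delta\mid R]=\log\frac Rv+\frac1{2\sqrt k}-\frac{2}{\sqrt k}\mathbf 1\{R=v\}+O(1/k),$$
$$E[\Delta^2\mid R]=O\big(\log^2(R/v)+1/k\big).$$

When $\sigma^2=v$, the variable $\sqrt k\log(R/v)$ is bounded in $L^2$ and converges in law to $\max\{Z,0\}$. Also $P(R=v)\to1/2$. Thus
$$\sqrt k\,E_vE[\Delta\mid R]\to\frac1{\sqrt{2\pi}}-\frac12,\qquad E_vE[\Delta^2\mid R]=O(1/k).$$

A Taylor expansion of (1), justified by Lemma 2(ii), gives
$$G(q(R),v)-\alpha=-\dot G(q(R),v)\,E[\Delta\mid R]+O\big(E[\Delta^2\mid R]\big).$$
As in the proof of Proposition 1, $q(R)\to z\sqrt v$ in probability. The bounded factor $\dot G(q(R),v)$ therefore tends to $z\varphi(z)$ in probability. Since $\sqrt k\,E[\Delta\mid R]$ is bounded in $L^2$, we may take expectations and obtain
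$$\sqrt k\,\{\mathrm{err}(v)-\alpha\}\to z\varphi(z)\left(\frac12-\frac1{\sqrt{2\pi}}\right)>0.\qquad∎$$
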